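\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{parg}[thm]{}

\newcommand{\ph}{\varphi}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Lo}{\operatorname{Locus}}
\newcommand{\codim}{\operatorname{codim}}

\title{A short proof of Casagrande's theorem\\ on divisors in Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
\noindent By a theorem of Casagrande, the curves in a prime divisor of a
complex Fano manifold $X$ span a subspace of codimension at most $8$ in
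$\N(X)$. Codimension at least $4$ forces $X$ to have a Del Pezzo surface as a
factor, and codimension $3$ forces a flat Del Pezzo fibration over a Fano
manifold. We give a short proof of the full statement. After a first step,
which uses the minimal model program, the argument needs only ruled surfaces
and contractions of faces of the cone of curves.
\end{abstract}
{\footnotesize\tableofcontents}

\section{Introduction}
Fix a complex Fano manifold $X$ and a prime divisor $D\subset X$. The curves
lying in $D$ span a subspace $\N(D,X)$, of dimension at most $\rho_D$, in the
space $\N(X)$ of numerical classes of real one-cycles. On a Del Pezzo surface
this is a line in a space of dimension at most $9$. Casagrande discovered that
the codimension is never larger than it can be on a surface, and that its
large values always come from surfaces.

\begin{thm}[\cite{Cas12}, Theorem 1.1]\label{main}
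Every prime divisor $D$ in an $n$-dimensional Fano manifold $X$ satisfies
$$\rho_X-\rho_D\leq\codim\N(D,X)\leq 8.$$
If $\codim\N(D,X)\geq 3$, we are in at least one of two situations:
\begin{enumerate}[$(i)$]
\item $X\cong S\times T$ for a Del Pezzo surface $S$ with
$\rho_S\geq\codim\N(D,X)+1$, and the projection $D\to T$ is surjective;
\item $\codim\N(D,X)=3$, and $X$ has a flat morphism with connected fibers
onto a Fano manifold $T$ with $\dim T=n-2$ and $\rho_T=\rho_X-4$.
\end{enumerate}
\end{thm}

The toric case goes back to \cite{Cas03}. The invariant
$$c_X:=\max\{\codim\N(D,X)\,|\,D\subset X\text{ a prime divisor}\}$$
is now called the Lefschetz defect of $X$; see \cite{Cas23} for a survey. The
methods of \cite{Cas12} were adapted to singular varieties in \cite{DN14} and
to the case $c_X=2$ in \cite{Cas14,Cas26}, and the fibration in $(ii)$ is the
starting point of the classification for $c_X=3$ in \cite{CRS22}. As far as
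we know, the original proof of Theorem \ref{main} has remained the only one.

That proof begins with a Mori program for $-D$, which yields disjoint
$\pr^1$-bundles meeting $D$. Most of its length comes afterwards. It analyses
the rational conic bundle which may end the program
\cite[Lemma 2.8]{Cas12}. It finds a suitable configuration of bundles by an
induction on sequences of extremal rays, and then splits $X$ in two separate
cases \cite[\S3.2]{Cas12}. When $c_X=3$, it follows six auxiliary divisors
through the program in order to exclude flips, and then shows that the last
contraction is smooth \cite[\S3.3]{Cas12}.

We keep the opening step, for which we include a proof, and we need none of
the later ones. What replaces them is a pair of facts about the bundles $E$
given by the opening step when $\codim\N(D,X)=c_X\geq 3$. First, \emph{every}
extremal ray of $X$ which is positive on $E$ lies outside $\N(E,X)$, and is
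the ray of a smooth blow-up. Second, this relation is symmetric: the
exceptional divisor of the blow-up is positive on the fibers of $E$. Both
facts are proved by intersecting curves on ruled surfaces, and they allow us
to find the required fibrations directly among the faces of $\NE(X)$.

\medskip

\noindent\textbf{Outline of the paper.}
Section \ref{mori} states the general theorems that we use, and carries out
the opening step (Proposition \ref{mmp}). This is the only place where flips
occur.

Section \ref{minimal} contains the main argument. The two facts above are
Lemmas \ref{ray} and \ref{symmetry}. They lead to an alternative
(Proposition \ref{alternative}): either $E$ meets three disjoint bundles, or
$X$ has a conic bundle structure which is finite on $E$. If the first
possibility always occurs, a linear program writes $-K_X$ as a sum of two nef
divisors, and these define the two projections of a product. If the second
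one occurs, the base of the conic bundle is Fano and is smoothly fibered in
rational curves. Theorem \ref{main} is deduced in section \ref{end}.

The shape of the two final constructions is the same as in \cite{Cas12}: a
finite map to $S\times T$ which is shown to be unramified, and a tower of two
conic bundles. The closest precedent that we know for Lemma \ref{ray} is the
study of extremal rays positive on a $\pr^1$-bundle in \cite[\S3]{Cas14}, for
$c_X=2$. Other borrowed ideas are credited where they appear. No result of
\cite{Cas12} or of its sequels is assumed.

\medskip

\noindent\textbf{Notation and terminology}\\
Varieties are complex, and curves are irreducible and projective. A curve and
its numerical class are denoted by the same letter.\\
$\mathcal{N}^1(X)$ is the space of divisor classes dual to $\N(X)$, and
$D^\perp\subseteq\N(X)$ is the kernel of a divisor $D$.\\
$\NE(X)$ is the cone generated by curves, and $\R\Phi$ is the linear span of
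a face $\Phi$. The union of the curves in an extremal ray $R$ is $\Lo(R)$.\\
For $Z\subseteq X$ closed, $N(Z):=\N(Z,X)$ is the span of the curves in
$Z$.\\
A \emph{contraction} is a projective surjective morphism with connected
fibers onto a normal variety. A contraction $\ph$ is \emph{quasi-elementary}
if the curves in a general fiber span $\ker\ph_*$.

\smallskip

\noindent Following \cite{Cas14}, an \emph{exceptional $\pr^1$-bundle} in a
manifold $X$ is a smooth prime divisor $E$, together with a $\pr^1$-bundle
structure whose fiber $e$ has $E\cdot e=-1$. Then $K_X\cdot e=-1$, and
$D\cdot e\geq 0$ for all prime divisors $D\neq E$. The fibers of exceptional
$\pr^1$-bundles $E_i,G,G',\dotsc$ are always called $e_i,g,g',\dotsc$\\
We say that $E$ is \emph{transverse} to a prime divisor $D$ if $E$ is an
exceptional $\pr^1$-bundle with
$$D\cdot e>0\quad\text{and}\quad e\notin N(D).$$

\section{Mori programs and $\pr^1$-bundles}\label{mori}
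\subsection{Results from Mori theory}
Let $X$ be a Fano manifold. Then $X$ is simply connected
\cite[Chapters 4 and 5]{Deb01}. By the cone and contraction theorems
\cite[Theorem 3.7]{KM98}, $\NE(X)$ is a closed rational polyhedral cone, and
each face $\Phi$ has a contraction $\ph\colon X\to Y$, with
$\ker\ph_*=\R\Phi$. An effective divisor vanishing on $\Phi$ is the pull-back
of an effective Cartier divisor on $Y$. We also use the following three
theorems.

\begin{thm}[\cite{And85,Wis91}; see \cite{AW97}, Theorem 4.1]\label{ando}
Let $\ph\colon U\to V$ be a contraction of a smooth quasi-projective variety,
with $-K_U$ relatively ample and with fibers of dimension at most $1$. Then
$V$ is smooth, and $\ph$ is an isomorphism, the blow-up of a smooth
subvariety of codimension $2$, or a (flat) conic bundle.
\end{thm}

A conic bundle of this kind with irreducible fibers is smooth. Indeed the
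singular conics lie over a divisor. If they were all double lines $2l$, then
over a general curve in $V$ meeting this divisor we would get a smooth surface
with $l^2=0$ and $K\cdot l=-1$, against the adjunction formula.

\begin{thm}[\cite{KMM92}, Corollary 2.9]\label{kmm}
If a Fano manifold has a smooth contraction onto $T$, then $T$ is Fano.
\end{thm}

\begin{thm}[\cite{BCHM}, Corollaries 1.3.3 and 1.4.2]\label{bchm}
Let $X$ be a projective manifold, and $\Delta,A$ effective ample
$\Q$-divisors such that $(X,\Delta+A)$ is klt, $K_X+\Delta+A$ is nef, and
$K_X+\Delta$ is not pseudo-effective. Then there is a $(K_X+\Delta)$-minimal
model program with scaling of $A$, ending with a Mori fiber space.
\end{thm}

\subsection{Constructing transverse bundles}
The next proposition and the method of its proof are due to Casagrande
\cite[\S2.2]{Cas12}, \cite[\S3]{Cas09}. The degree estimate in \ref{degree}
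is an argument of Mori \cite{Mor88}; see also \cite{Ish91}.

\begin{proposition}\label{mmp}
Let $D$ be a prime divisor in a Fano manifold $X$, with
$c:=\codim N(D)\geq 2$. Then there are $c-1$ pairwise disjoint exceptional
$\pr^1$-bundles transverse to $D$, whose fibers are linearly independent
modulo $N(D)$.
\end{proposition}
\begin{proof}
Apply Theorem \ref{bchm} to general $\Delta\sim_\Q-K_X-\varepsilon D$ and
$A\sim_\Q-K_X$, with $\varepsilon>0$ small and rational. We get a sequence
$X=X_0\dashrightarrow\cdots\dashrightarrow X_k$ and contractions
$\alpha_i\colon X_i\to Y_i$ of extremal rays $Q_i$, with $\alpha_k$ of fiber
type. For $i<k$ let $\alpha_i^+\colon X_{i+1}\to Y_i$ be the flip of
$\alpha_i$, or the identity if $\alpha_i$ is divisorial.

The transform $D_i$ of $D$ has $D_i\cdot Q_i>0$, so it is never contracted.
By the scaling, $(-\varepsilon D_i-\lambda_iK_{X_i})\cdot Q_i=0$ for some
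$\lambda_i>0$. Hence $K_{X_i}\cdot Q_i<0$, and all $X_i$ are $\Q$-factorial
and terminal.

Set $U_0:=X$, and let $U_{i+1}\subseteq X_{i+1}$ be the isomorphic image of
$U_i\smallsetminus\Lo(Q_i)$. We also regard the $U_i$ as a decreasing sequence
of open subsets of $X$. The divisor $D_{i+1}$ contains the image of
$\Lo(Q_i)$ if $\alpha_i$ is divisorial. If $\alpha_i$ is small, it contains
the curves contracted by $\alpha_i^+$, being negative on them. By induction,
$B_i:=X_i\smallsetminus U_i$ is contained in $D_i$.

\begin{parg}\label{count}
\emph{We have $Q_i\not\subset\N(D_i,X_i)$ for at least $c-1$ indices $i<k$.}

Let $W_i\subseteq\mathcal{N}^1(X_i)$ be the annihilator of $\N(D_i,X_i)$.
Consider the classes on $Y_i$ which are numerically trivial on
$\alpha_i(D_i)=\alpha_i^+(D_{i+1})$. Their pull-backs to $X_i$ form
$W_i\cap Q_i^\perp$. Their pull-backs to $X_{i+1}$ form $W_{i+1}$, because
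the curves contracted by $\alpha_i^+$ lie in $D_{i+1}$. This gives an
identification
$$W_{i+1}=W_i\cap Q_i^\perp,$$
which preserves degrees on curves contained in $U_{i+1}$. Since
$\alpha_k(D_k)=Y_k$, we also have $W_k\cap Q_k^\perp=0$. Thus
$\dim W_k\leq 1$, whereas $\dim W_0=c$, and the claim follows.
\end{parg}

Fix such an index $i$. Then $\alpha_i$ is finite on $D_i$, and $D_i$ meets
every contracted curve, so the fibers of $\alpha_i$ have dimension at most
$1$. Let $C$ be a contracted curve. It is not contained in $D_i$, hence it
meets $U_i$.

\begin{parg}\label{degree}
\emph{We have $K_{X_i}\cdot C\geq -1$.}

The functor $R^1\alpha_{i*}$ vanishes on $\OO_{X_i}$ and $\omega_{X_i}$ by the
relative Kawamata--Viehweg theorem. It vanishes on their coherent quotients
too, because $R^2\alpha_{i*}=0$. Therefore $C\cong\pr^1$, and the line bundle
$\mathcal{L}:=(\omega_{X_i}\otimes\OO_C)/\text{torsion}$ has degree at least
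$-1$. If $rK_{X_i}$ is Cartier, $r>0$, the natural map
$\mathcal{L}^{\otimes r}\to\OO_C(rK_{X_i})$ is an isomorphism on $C\cap U_i$.
This gives the claim.
\end{parg}

\begin{parg}
\emph{We have $C\subset U_i$.}

Take a common resolution $p\colon\widetilde X\to X$,
$q\colon\widetilde X\to X_i$, which is an isomorphism over $U_i$ and such that
$q^{-1}(B_i)$ is a divisor. In a $K$-negative step discrepancies do not
decrease, and they increase strictly over the modified locus
\cite[Lemma 3.38]{KM98}. Hence $p^*K_X-q^*K_{X_i}$ is effective, with support
$q^{-1}(B_i)$. If $C$ met $B_i$, its transform $C_X\subset X$ would have
$K_X\cdot C_X>K_{X_i}\cdot C\geq -1$. This is impossible on a Fano manifold.
\end{parg}

So $\Lo(Q_i)\subset U_i$, and Theorem \ref{ando} applies to the restriction of
$\alpha_i$ to $U_i$. It shows that $G:=\Lo(Q_i)$ is an exceptional
$\pr^1$-bundle in $U_i\subseteq X$, with $D\cdot g>0$. The bundles given by
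later indices lie in $U_{i+1}=U_i\smallsetminus G$, so they are disjoint from
$G$. Finally $W_i\cap g^\perp=W_{i+1}\subsetneq W_i$. Thus the fibers of our
bundles are independent as linear forms on $W_0$, that is, independent modulo
$N(D)$.
\end{proof}

\section{Minimal divisors}\label{minimal}
This section is devoted to the following statement, which is
\cite[Theorem 3.3]{Cas12}.

\begin{thm}\label{defect}
Let $X$ be a Fano manifold of dimension $n$.
\begin{enumerate}[$\bullet$]
\item If $c_X\geq 4$, then $X\cong S\times T$ for a Del Pezzo surface $S$ with
$\rho_S=c_X+1$. In particular $c_X\leq 8$ in all cases.
\item If $c_X=3$, then $X$ has a flat quasi-elementary contraction onto a Fano
manifold $T$ with $\dim T=n-2$ and $\rho_T=\rho_X-4$.
\end{enumerate}
In both cases $c_T\leq c_X$.
\end{thm}

\begin{parg}\label{setup}
The theorem is clear for $n\leq 2$, so \emph{in the whole section $X$ is a
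Fano manifold with $n\geq 3$ and $c_X\geq 3$.} Set $m:=\rho_X-c_X$, so that
$\dim N(D)\geq m$ for every prime divisor $D$. We use three terms.
\begin{enumerate}[$\bullet$]
\item A prime divisor $D$ is \textbf{minimal} if $\dim N(D)=m$.
\item A \textbf{pair} for $D$ consists of two disjoint bundles $G_1,G_2$
transverse to $D$, with $g_1,g_2$ linearly independent modulo $N(D)$.
\item An exceptional $\pr^1$-bundle is \textbf{good} if it is transverse to
some minimal divisor.
\end{enumerate}
By Proposition \ref{mmp} \emph{every minimal divisor has a pair}; in
particular good bundles exist. This is all that we need from Mori programs.

After some preliminaries, we study the extremal rays which are positive on a
good bundle in section \ref{rays}. The two cases that arise are treated in
sections \ref{productcase} and \ref{coniccase}.
\end{parg}

\subsection{Preliminary lemmas}
\begin{remark}\label{dominant}
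Let $\ph\colon X\to Y$ be a contraction, and let $\gamma\in\ker\ph_*$ have
non-negative intersection with all prime divisors. Then any prime divisor $D$
with $D\cdot\gamma>0$ satisfies $\ph(D)=Y$. Otherwise $D$ would be a component
of the pull-back of an effective Cartier divisor, and this pull-back vanishes
on $\gamma$.

Note also that $\ph(D)=Y$ always implies $N(D)+\ker\ph_*=\N(X)$.
\end{remark}

Part (1) of the next lemma is well known, see \cite[Lemma 3.2]{Occ06}, and an
argument like (2) is used in \cite[\S2.2]{Cas26}.

\begin{lemma}\label{ruled}
Let $E$ be an exceptional $\pr^1$-bundle, $C\subset E$ a curve, and $D,D'$
prime divisors in $X$.
\begin{enumerate}[$(1)$]
\item If $D\cdot e>0$, then $C\equiv\lambda e+\mu C'$ with $\mu\geq 0$ and
$C'$ a curve in $D\cap E$. Hence $N(E)=\R e+N(D\cap E)$.
\item Assume that $D\cap D'=\emptyset$ and that $D\cdot e$, $D'\cdot e$ are
positive. If $D'\cdot C\geq 0$, then $\lambda\geq 0$ in $(1)$. In any case $C$
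is a non-negative combination of $e$ and of a curve in $D\cap E$ or
$D'\cap E$.
\item If $D\cdot C>0$ and $C\notin N(D)$, then $e\in N(D)+\R C$.
\item If $E$ is transverse to $D$, $D\cdot C>0$, and $C\in N(D)$, then $C$
does not span an extremal ray of $\NE(X)$.
\item If $E$ is transverse to $D$ and $N(D'\cap E)\subseteq N(D)$, then
$D'-aD$ vanishes on $N(E)$, where $a:=(D'\cdot e)/(D\cdot e)\geq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (5) we have $D'\neq E$, so $a\geq 0$, and we must show that
$(D'-aD)\cdot C=0$. All the assertions are trivial or vacuous when $C$ is a
fiber, so assume that it is not. Pulling back the bundle $E$ to the
normalization of $C$, we get a smooth ruled surface $\Sigma$, a finite map
$\nu\colon\Sigma\to E\subset X$, and a section $C_0\subset\Sigma$ with
$\nu_*C_0=C$. We write $e$ for a fiber of $\Sigma$ as well. The plane
$\N(\Sigma)$ is spanned by $e$ and by any curve which is not a fiber.

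(1) The set $\nu^{-1}(D)$ contains a curve $C_1$ which is not a fiber. Write
$C_0$ in terms of $e$ and $C_1$; intersecting with $e$ shows that the
coefficient of $C_1$ is positive. Then apply $\nu_*$.

(2) We have $D'\cdot C=\lambda D'\cdot e$. If this is negative, then $C$
itself lies in $D'\cap E$.

(3) The set $\nu^{-1}(D)$ is non-empty, so it contains a curve. This gives a
non-zero class $xC+ye\in N(D)$, and $y\neq 0$ because $C\notin N(D)$.

Assume now that $E$ is transverse to $D$. The subspace
$\nu_*^{-1}(N(D))\subset\N(\Sigma)$ contains the non-zero class $\nu^*D$ and
does not contain $e$. So it is the line spanned by $\nu^*D$.

(4) Here $C_0\equiv t\,\nu^*D$ with $t=1/(D\cdot e)$, hence
$C_0^2=t\,D\cdot C>0$. Thus $C_0$ is big, and $C-\varepsilon e\in\NE(X)$ for
small $\varepsilon>0$. If $C$ spanned an extremal ray, we would get
$e\in\R C\subseteq N(D)$, which is false.

(5) Here $\nu^*D'$ lies on the same line, so $\nu^*D'\equiv a\,\nu^*D$. Now
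intersect with $C_0$.
\end{proof}

By \ref{ruled}(1), whenever $G$ is transverse to $D$ we have
\begin{equation}\label{split}
N(G)=\R g\oplus N(D\cap G)\quad\text{and}\quad N(G)\cap N(D)=N(D\cap G).
\end{equation}
The dimension count in part (1) below is taken from \cite[\S3.1]{Cas12}.

\begin{lemma}\label{hyperplane}
Let $D$ be a minimal divisor, and let $G$ be transverse to $D$.
\begin{enumerate}[$(1)$]
\item If $G'$ is transverse to $D$ and disjoint from $G$, then
$N(D\cap G)=N(D)\cap (G')^\perp$, and this space has dimension $m-1$.
\item If $G_1,G_2$ is a pair for $D$, then $N(D\cap G)$ is equal to
$N(D\cap G_1)$ or to $N(D\cap G_2)$.
\item $G$ is minimal. In other words, good bundles are minimal.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{split} we have $\dim N(D\cap G)\geq m-1$, with equality if and only
if $G$ is minimal. So (3) follows from (1) and (2).

(1) We have $N(D\cap G)\subseteq N(D)\cap(G')^\perp$. The right-hand side has
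dimension $m-1$, because $G'$ restricts to a non-zero effective divisor on
$D$.

(2) We may assume that $g$ and $g_1$ are independent modulo $N(D)$. If
$G\cap G_1=\emptyset$, then (1) gives
$N(D\cap G)=N(D)\cap G_1^\perp=N(D\cap G_2)$. Suppose that $G$ meets $G_1$. We
have
$$N(G\cap G_1)\subseteq(N(D)+\R g)\cap(N(D)+\R g_1)=N(D).$$
So $G_1$ contains no fiber of $G$. Hence $G_1\cdot g>0$, and
$\dim N(G\cap G_1)\geq\dim N(G)-1\geq m-1$ by \ref{ruled}(1). On the other
hand, by \eqref{split}, $N(G\cap G_1)$ is contained in $N(D\cap G)$ and in
$N(D\cap G_1)$, which have dimensions $\dim N(G)-1$ and $m-1$. Thus the three
spaces coincide.
\end{proof}

\subsection{Extremal rays positive on a good bundle}\label{rays}
By \ref{hyperplane}(3), a good bundle has a pair, and every bundle transverse
to it is again good. We use this without further mention.

\begin{lemma}\label{symmetry}
If $E$ is good and $G$ is transverse to $E$, then $E$ is transverse to $G$.
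\end{lemma}
\begin{proof}
If $G\cdot e=0$, then $G$ contains a fiber of $E$, because it meets $E$.
Applying \ref{ruled}(3) to this curve in the bundle $G$, we get:
\begin{equation}\label{zero}
\text{if $G\cdot e=0$ and $E$ is transverse to $D$, then }
g\in N(D)+\R e.
\end{equation}

Choose a minimal divisor $D$ to which $E$ is transverse, and a pair $G_1,G_2$
for $E$. The space $N(D)+\R e$ has dimension $m+1$ and contains $N(E)$, so it
cannot contain both $g_1$ and $g_2$. By \eqref{zero} applied to $G_1$ and
$G_2$, we may assume that $G_1\cdot e>0$. Then $G_2$, being disjoint from
$G_1$, contains no fiber of $E$, and so $G_2\cdot e>0$. Since
$N(G_1)\subseteq G_2^\perp$ and $N(G_2)\subseteq G_1^\perp$, we see that $E$
is transverse to $G_1$ and to $G_2$.

Now consider the given $G$. If $G\cdot e=0$, then \eqref{zero} with $D=G_1$
and $D=G_2$ yields
$$g\in(N(E)+\R g_1)\cap(N(E)+\R g_2)=N(E),$$
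which is false. So $G\cdot e>0$. If $e\in N(G)$, then $N(E)\subseteq N(G)$ by
\ref{ruled}(1). Both spaces have dimension $m$, and again we would get
$g\in N(E)$.
\end{proof}

\begin{lemma}\label{ray}
Let $E$ be good, and $R$ an extremal ray of $\NE(X)$ with $E\cdot R>0$. Then
$R$ is spanned by the fiber of a bundle transverse to $E$.
\end{lemma}
\begin{proof}
Let $G_1,G_2$ be a pair for $E$; by Lemma \ref{symmetry} we have
$G_i\cdot e>0$. Suppose that $R$ contains a curve of $E$. Since $R$ is
extremal and $e\notin R$, by \ref{ruled}(2) it contains a curve of
$E\cap G_i$ for some $i$. This contradicts \ref{ruled}(4), applied to the
bundle $G_i$ and the divisor $E$.

So the contraction of $R$ is finite on $E$, and since $E\cdot R>0$, its fibers
have dimension at most $1$. It is not of fiber type, for then $E$ would
dominate the target and $N(E)$ would have codimension at most $1$. By Theorem
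\ref{ando}, $R$ is spanned by the fiber $g$ of an exceptional $\pr^1$-bundle
$G\neq E$.

It remains to exclude that $g\in N(E)$. In that case $N(G)\subseteq N(E)$ by
\ref{ruled}(1), and in particular $G\neq G_2$. By \ref{ruled}(5), applied to
the bundle $G_1$, there is $a\geq 0$ such that $G-aE$ vanishes on $N(G_1)$.
Write $g=\lambda e+\ell$ with $\ell\in N(E\cap G_1)$. Intersecting with $G_2$
gives $\lambda\geq 0$, and we reach the contradiction
$$0>-1-aE\cdot g=(G-aE)\cdot g=\lambda(G\cdot e+a)\geq 0.$$
\end{proof}

\begin{lemma}\label{disjoint}
Let $G,G'$ be transverse to a good bundle $E$, and assume that $g,g'$ span
distinct extremal rays. If $G\cdot g'\leq 0$, then $G\cap G'=\emptyset$.
\end{lemma}
\begin{proof}
We have $G'\cdot g\leq 0$. Otherwise $G$ would be transverse to $G'$ by Lemma
\ref{ray}, and Lemma \ref{symmetry} would give $G\cdot g'>0$. Let $F_1,F_2$ be
a pair for $G$. Since $F_i\cdot g>0$ by Lemma \ref{symmetry}, we have
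$F_i\neq G'$, and hence $F_i\cdot g'\geq 0$.

If $G$ meets $G'$, it contains a fiber $g'$. By \ref{ruled}(2), for $i=1$ and
for $i=2$ we can write $g'\equiv\lambda g+\mu C'$ with $\lambda,\mu\geq 0$ and
$C'\subseteq G\cap F_i$. Extremality forces $\lambda=0$, so $g'$ belongs to
both $N(G\cap F_1)$ and $N(G\cap F_2)$. As $E$ is transverse to $G$, one of
these spaces is $N(G\cap E)$, by \ref{hyperplane}(2). This contradicts
$g'\notin N(E)$.
\end{proof}

\begin{proposition}\label{alternative}
Every good bundle $E$ has a pair $G_1,G_2$ with one of the following
properties:
\begin{enumerate}[$(a)$]
\item some bundle $G_3$ transverse to $E$ is disjoint from $G_1\cup G_2$;
\item $c_X=3$, and there is a conic bundle $\psi\colon X\to Y$ which is finite
on $E$ and contracts $g_1$ and $g_2$, with $Y$ smooth and $\rho_X-\rho_Y=3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the sets $\{G_1,\dotsc,G_k\}$, $k\geq 0$, of pairwise disjoint
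bundles transverse to $E$, such that $g_1,\dotsc,g_k$ span extremal rays and
form a basis of $\R\Phi_0$ for some face $\Phi_0$ of $\NE(X)$. Choose one with
$k$ maximal. The effective divisor
$$E^*:=E+\sum_{i=1}^k(E\cdot g_i)G_i$$
vanishes on $\Phi_0$. It is positive on some curve, hence on some edge of the
image of $\NE(X)$ in $\N(X)/\R\Phi_0$. So there are a face
$\Phi\supset\Phi_0$ of dimension $k+1$ and an extremal ray $R\subseteq\Phi$
with $E^*\cdot R>0$. Let $\psi\colon X\to Y$ be the contraction of $\Phi$.

If $G_i\cdot R\leq 0$ for all $i$, then $E\cdot R>0$, and Lemmas \ref{ray} and
\ref{disjoint} contradict the maximality of $k$. So $G_j\cdot R>0$ for some
$j$. By Lemmas \ref{ray} and \ref{symmetry}, $R$ is spanned by the fiber $g'$
of a bundle $G'$ transverse to $G_j$, and $G'\cdot g_j>0$. Since $G'$ meets
$G_j$ and differs from it, it differs from all the $G_i$. Set
$$\gamma:=g'+\sum_{i=1}^k(G_i\cdot g')g_i\in\Phi.$$
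Then $G_i\cdot\gamma=0$ for all $i$, and
$G'\cdot\gamma\geq-1+(G_j\cdot g')(G'\cdot g_j)\geq 0$. Thus $\gamma$ is
non-negative on all prime divisors. Moreover
$E\cdot\gamma=E^*\cdot\gamma=E^*\cdot g'>0$, so $\psi(E)=Y$ by Remark
\ref{dominant}.

It follows that $g_1,\dotsc,g_k,g'$ span $\N(X)/N(E)$, which has dimension
$c_X\geq 3$. Hence $k\geq 2$, and after renumbering $G_1,G_2$ is a pair for
$E$. If $k\geq 3$ we have $(a)$.

Let $k=2$. Then $c_X=3$ and $N(E)\cap\R\Phi=0$, so $\psi$ is finite on $E$ and
$\dim Y=n-1$. By \eqref{split} we also get $N(G_i)\cap\R\Phi=\R g_i$, so every
contracted curve in $G_i$ meets $E$. Suppose that $\psi$ maps an irreducible
surface to a point. This surface contains no curve of $E$, so it is disjoint
from $E$. Hence it contains no curve of $G_i$, and is disjoint from $G_1$ and
$G_2$ as well. A curve in it gives a non-zero class in $\R\Phi$ on which
$E^*,G_1,G_2$ vanish. But these three linear forms are independent on
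$\R\Phi$, a contradiction. Now Theorem \ref{ando} gives $(b)$.
\end{proof}

\subsection{The product case}\label{productcase}
\begin{proposition}\label{product}
Assume that \ref{alternative}$(a)$ holds for every good bundle. Then
$X\cong S\times T$, where $S$ is a Del Pezzo surface and $\rho_S=c_X+1$.
\end{proposition}
\begin{proof}
We first select a set of extremal rays, then use it to define the two
projections, and finally check that they give an isomorphism.

\begin{parg}\textbf{The extremal rays.}
Let $E$ be good, and take $G_1,G_2,G_3$ as in \ref{alternative}$(a)$. By
\ref{hyperplane}(1),
$$L_E:=N(E\cap G_1)=N(E)\cap G_3^\perp=N(E\cap G_2)\subseteq G_1^\perp.$$
Let $G$ be any bundle transverse to $E$. Then $N(E\cap G)=L_E$ by
\ref{hyperplane}(2); in particular $L_E$ depends only on $E$. Since $E$ is
transverse to $G_1$ and $L_E\subseteq N(G_1)$, by \ref{ruled}(5) the divisor
$G$ agrees on $N(E)$ with a multiple of $G_1$. Hence $L_E\subseteq G^\perp$.
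By Lemma \ref{symmetry} we can exchange $E$ and $G$, and we obtain
\begin{equation}\label{L}
L_E=N(E\cap G)=L_G\subseteq E^\perp\cap G^\perp.
\end{equation}

Fix a good bundle $E_0$ and set $L:=L_{E_0}$. Let $R_1,\dotsc,R_r$ be all the
extremal rays of $\NE(X)$ which are spanned by the fiber $e_i$ of a good
bundle $E_i$ with $L_{E_i}=L$. Some extremal ray is positive on $E_0$, so
$r\geq 1$ by Lemma \ref{ray} and \eqref{L}. Each $E_i$ vanishes on $L$, and
\ref{ruled}(2) shows:
\begin{equation}\label{cone}
\text{every curve in $E_i$ has class $\lambda e_i+\ell$, with $\lambda\geq 0$
and $\ell\in L\cap\NE(X)$.}
\end{equation}
Moreover, for an extremal ray $R$:
\begin{equation}\label{closed}
\text{if $E_i\cdot R\neq 0$ for some $i\in\{1,\dotsc,r\}$, then
$R\in\{R_1,\dotsc,R_r\}$.}
\end{equation}
Indeed for $E_i\cdot R>0$ this follows from Lemma \ref{ray} and \eqref{L}, and
for $E_i\cdot R<0$ we have $R=R_i$ by \eqref{cone}.
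\end{parg}

\begin{parg}\label{toT}\textbf{The contraction onto $T$.}
The vectors $(a_1,\dotsc,a_r)\in\R^r_{\geq 0}$ such that $-K_X-\sum a_iE_i$ is
nef form a polyhedron containing $0$. It is bounded, as we see by intersecting
with $(-K_X)^{n-1}$. Choose a point of it where $\sum a_i$ is maximal, and set
$$M:=\sum_{i=1}^r a_iE_i,\qquad H:=-K_X-M.$$
Let $\ph\colon X\to T$ be the contraction of the face $H^\perp\cap\NE(X)$.

The constraints of this linear program are $a_i\geq 0$ and
$\sum a_i(E_i\cdot C)\leq-K_X\cdot C$, where $C$ runs over generators of the
extremal rays. By duality and complementary slackness there are $y_C\geq 0$,
with $y_C=0$ unless $H\cdot C=0$, such that $\gamma:=\sum y_CC$ satisfies
$$E_i\cdot\gamma\geq 1\quad\text{for }i=1,\dotsc,r.$$
If $H\cdot C=0$ then $M\cdot C>0$, so $C$ spans some $R_j$ by \eqref{closed}.
Thus $\gamma$ is a non-negative combination of fibers $e_j$ contracted by
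$\ph$, and it is non-negative on all prime divisors. By Remark \ref{dominant},
$\ph(E_i)=T$ for all $i$. Since some $e_j$ is contracted, $\dim T\leq n-2$.

In particular each $E_i$ contains curves contracted by $\ph$. Write such a
curve as in \eqref{cone}. Since $M$ vanishes on $L$, we get
$0=\lambda H\cdot e_i+(-K_X)\cdot\ell$, so $\ell=0$ and $H\cdot e_i=0$. We
conclude that \emph{$M\cdot e_i=1$, and all curves of $E_i$ contracted by
$\ph$ have class in $R_i$.}
\end{parg}

\begin{parg}\textbf{The contraction onto $S$.}
By \eqref{cone}, the effective divisor $M$ is now non-negative on the curves
in its support, so it is nef. Let $\xi\colon X\to S$ be the contraction of
$M^\perp\cap\NE(X)$. This face contains no $R_j$, so every $E_i$ vanishes on
it by \eqref{closed}. Hence $E_i=\xi^*C_i$ for a prime Cartier divisor
$C_i\subset S$.

By Lemma \ref{ray} and \eqref{closed}, some $E_j$ is transverse to $E_1$. As
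$N(E_1\cap E_j)=L\subseteq M^\perp$, the non-empty set
$C_1\cap C_j=\xi(E_1\cap E_j)$ is finite. Therefore $\dim S\leq 2$.

Since $M+H$ is ample, $\pi:=(\xi,\ph)\colon X\to S\times T$ is finite. It
follows that $\dim S=2$, $\dim T=n-2$, $\pi$ is surjective, and the fibers of
$\xi$ have codimension $2$. So $\xi^{-1}(S_{\rm reg})$ is simply connected,
like $X$. As $\xi$ is proper with connected fibers, $S_{\rm reg}$ is simply
connected too.

Finally $\xi_*e_i$ is a positive integral multiple of the Cartier divisor
$C_i$, and $C_i\cdot\xi_*e_i=E_i\cdot e_i=-1$. Hence $C_i^2=-1$.
\end{parg}

\begin{parg}\textbf{The map $\pi$ is an isomorphism.}
A general fiber $F$ of $\ph$ is a smooth connected surface, and
$\eta:=\xi_{|F}\colon F\to S$ is finite of degree $d=\deg\pi$. Write
$K_F=\eta^*K_S+\Gamma$, where $\Gamma\geq 0$ is the ramification divisor.

By \ref{toT}, the components of $\eta^*C_i=(E_i)_{|F}$ have class in $R_i$,
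where $K_X$ and $E_i$ agree. Thus $K_F\cdot\eta^*C_i=(\eta^*C_i)^2=-d$. The
adjunction formula for the Cartier divisor $C_i$ on the normal surface $S$
reads $K_S\cdot C_i=2p_a(C_i)-1$. Therefore
$$\Gamma\cdot\eta^*C_i=-d-d\,K_S\cdot C_i=-2d\,p_a(C_i)\leq 0.$$
But $\sum a_i\eta^*C_i=M_{|F}\equiv-K_F$ is ample, so $\Gamma=0$. By purity of
the branch locus $\eta$ is \'etale over $S_{\rm reg}$, hence $d=1$. Being
finite and birational onto a normal variety, $\pi$ is an isomorphism.
\end{parg}

So $S$ and $T$ are Fano manifolds. Since $E_1=C_1\times T$ is minimal, we have
$c_X=\codim N(E_1)=\rho_S-1$.
\end{proof}

\subsection{The conic bundle case}\label{coniccase}
\begin{proposition}\label{conic}
Assume that \ref{alternative}$(b)$ holds for some good bundle $E$. Then $X$
has a flat quasi-elementary contraction onto a Fano manifold $T$ with
$\dim T=n-2$ and $\rho_T=\rho_X-4$.
\end{proposition}
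\begin{proof}
We keep the notation of \ref{alternative}$(b)$, and set $Z_i:=\psi(G_i)$ for
$i=1,2$. This is a prime divisor in $Y$, because $\psi$ contracts $g_i$ and is
finite on $E\cap G_i$. In particular $G_i\cdot h=0$, where $h$ is the class of
a fiber of $\psi$.

A conic over a point of $Z_i$ has a fiber $g_i$ as a component of degree $1$,
and it is not $2g_i$, because $G_i\cdot h=0$. So it consists of two distinct
lines meeting at a node. As $G_1\cap G_2=\emptyset$, we get
$Z_1\cap Z_2=\emptyset$.

Set $\bar e:=\psi_*e$. The effective divisor $\psi^*Z_i$ contains $G_i$ and
does not contain $E$, so $Z_i\cdot\bar e\geq G_i\cdot e>0$ by Lemma
\ref{symmetry}. Since $\psi(E)=Y$, every curve in $Y$ is the image of a curve
in $E$.

\begin{parg}\emph{$Y$ is Fano.}

The cone $\NE(Y)=\psi_*\NE(X)$ is closed, and by \ref{ruled}(2) it is
generated by $\bar e$ and by curves in $Z_1\cup Z_2$. So it is enough to check
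that $-K_Y$ is positive on these. We have $-K_Y\cdot\bar e>0$, because the
rational curves $\psi(e)$ cover $Y$.

Let $C\subseteq Z_i$ be a curve, and $\widetilde C\subset X$ the curve of the
nodes of the conics over $C$. Along the nodes, the residue trivializes the
relative dualizing sheaf up to sign. Hence
$(K_X-\psi^*K_Y)\cdot\widetilde C=0$, and $-K_Y\cdot C>0$ (compare
\cite[Proposition 4.3]{Wis91}).
\end{parg}

\begin{parg}\emph{The class $\bar e$ spans an extremal ray of $\NE(Y)$, whose
contraction $\zeta\colon Y\to T$ is a smooth conic bundle.}

Let $A$ be ample on $Y$, and choose $t$ with $(A-tZ_2)\cdot\bar e=0$. By
\ref{ruled}(1), every curve in $Y$ has class $\lambda\bar e+\mu C'$, with
$\mu\geq 0$ and $C'\subseteq Z_1$. On this class $A-tZ_2$ has degree
$\mu A\cdot C'$. So $A-tZ_2$ is nef and cuts out the ray $\R_{\geq 0}\bar e$.

The contraction $\zeta$ of this ray is of fiber type. It is finite on $Z_1$,
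because $Z_2\cdot\bar e>0$ and $Z_1\cap Z_2=\emptyset$. Since
$Z_1\cdot\bar e>0$, its fibers have dimension $1$. By Theorem \ref{ando}, $T$
is smooth and $\zeta$ is a conic bundle.

Let $B$ be the base of the $\pr^1$-bundle $E$. Then $\zeta\circ\psi$ induces a
surjection $B\to T$. The fiber product $Y\times_TB$ is flat over $B$ with
general fiber $\pr^1$, so it is irreducible of dimension $n-1$. The finite map
$E\to Y\times_TB$ is therefore surjective. Thus every fiber of $\zeta$ is the
image of a fiber of $E$, and is irreducible. As noted after Theorem
\ref{ando}, this implies that $\zeta$ is smooth.
\end{parg}

By Theorem \ref{kmm}, $T$ is Fano. The contraction $\ph:=\zeta\circ\psi$ is
flat, $\dim T=n-2$, and $\rho_X-\rho_T=4$. The classes $g_1,g_2,h,e$ are
independent, so they span $\ker\ph_*$. Each of them is represented in a
general fiber of $\ph$, because $G_1,G_2,E$ dominate $T$. Hence $\ph$ is
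quasi-elementary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{defect}]
If \ref{alternative}$(b)$ holds for some good bundle, then $c_X=3$ and
Proposition \ref{conic} applies. Otherwise Proposition \ref{product} gives
$X\cong S\times T$ with $c_X=\rho_S-1\leq 8$, and when $c_X=3$ the projection
onto $T$ has the required properties.

In both cases a prime divisor $D_T\subset T$ is the image of a prime divisor
$D\subset X$, and $\N(X)/N(D)$ surjects onto $\N(T)/\N(D_T,T)$. So
$c_T\leq c_X$.
\end{proof}

\section{Arbitrary prime divisors}\label{end}
\begin{proof}[Proof of Theorem \ref{main}]
Set $c:=\codim\N(D,X)$. We have $\rho_X-\rho_D\leq c$ because $\N(D,X)$ is a
quotient of $\N(D)$, and $c\leq c_X\leq 8$ by Theorem \ref{defect}.

Assume that $c\geq 3$; we argue by induction on $n$. If $c_X=3$, Theorem
\ref{defect} gives $(ii)$. Otherwise $X\cong S\times T$ with
$\rho_S=c_X+1\geq c+1$, and we have $(i)$ if $D$ dominates $T$.

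In the remaining case $D=S\times D_T$ with $\codim\N(D_T,T)=c$, and we apply
the induction hypothesis to $D_T\subset T$. If $T\cong S'\times T'$ as in
$(i)$, then $X\cong S'\times(S\times T')$ satisfies $(i)$. If $T\to T'$ is as
in $(ii)$, then so is $X\to S\times T'$.
\end{proof}

\end{document}
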